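\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{notations}{Standing notations}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\title{Retract Rationality by Lifting Monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Let $G$ be a finite group with an abelian normal subgroup $H$ such that $G/H$ is cyclic. Kang proved that $k(V)^G$ is retract $k$-rational for every representation $V$ of $G$, provided that the infinite field $k$ contains enough roots of unity. We give a short proof of this theorem under the same hypotheses. Apart from basic algebra, it uses only Hilbert's Theorem 90 and the fact that $\Z[\zeta_q]$ is a Dedekind domain. The same lemmas give the transitivity of retract rationality, and the retract rationality of the fixed fields of complex monomial actions of groups with cyclic Sylow subgroups.
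\end{abstract}

\section{Introduction}

Let $k$ be an infinite field and $G\to GL(V)$ be a finite-dimensional representation of a finite group over $k$. Noether's problem concerns the $k$-rationality of the fixed field $k(V)^G$. Saltman introduced a weaker property which, when $V$ is the regular representation, amounts to the existence of a generic $G$-Galois extension over $k$.

\begin{defn}[{\cite[Definition 3.1]{Sa1}}] \label{d1.1}
An extension field $L$ of $k$ is \emph{retract $k$-rational} if it is the quotient field of an affine $k$-domain $A$ whose identity map factors, as a morphism of $k$-algebras, through a localized polynomial ring $k[X_1,\ldots,X_r][1/f]$.
\end{defn}

Suppose that $G$ has an abelian normal subgroup with cyclic quotient of order $n$. Bogomolov showed that the unramified Brauer group of $\C(V)^G$ vanishes \cite[Lemma 4.9]{Bo}. Kang showed that $\C(V)^G$ is rational if $\Z[\zeta_n]$ has class number one \cite[Theorem 1.4]{Ka1}, and then obtained the following result for all $n$.

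\begin{theorem}[Kang {\cite[Theorem 5.10]{Ka2}}] \label{t1.2}
Let $k$ be an infinite field and $G$ be a finite group generated by an abelian normal subgroup $H$ and an element $\tau$. Assume that $\zeta_{e'}\in k$, where $e'=\lcm\{\exp(H),\ord(\tau)\}$. Then $k(V)^G$ is retract $k$-rational for every finite-dimensional representation $G\to GL(V)$ over $k$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{t1.2}. The only earlier proof we know is that of \cite{Ka2}. It begins with a reduction, taken from \cite{Ka1}, to a purely monomial action of $G/H$. After variables are adjoined by the no-name lemma, the fixed field becomes the function field of a torus over a rational field. This torus is retract rational by the theory of flabby resolutions, the theorem of Endo and Miyata on flabby lattices \cite[Theorem 1.5]{EM}, and Saltman's criterion for tori \cite[Theorem 3.14]{Sa1}. One returns to $k(V)^G$ by a transitivity theorem and the stable invariance of retract rationality. (A variant in \cite{Ka2} uses dense retractions in the last steps.)

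None of these results is used in our proof. We write $E=k(V)^H$ as the residue field of a localization $S$ of $k[X_1,\ldots,X_r,Y]$, where $\tau$ fixes the $X_i$ and multiplies $Y$ by a root of unity. The field $E$ is generated by monomials, and we lift these to units of $S$, compatibly with $\tau$. This gives a section $E\to S$ of the residue map. Its restriction to the invariants of $\tau$ is the required retraction.

Several ideas are borrowed. The criterion in Lemma \ref{l3.1} is Saltman's lifting criterion (\cite[Section 3]{Sa1}, \cite[Proposition 1.2]{CTS3}) at the generic point; see \cite[Lemma 2.1]{Sc} for a geometric form. The basis of $H$-eigenvectors in Lemma \ref{l4.1} is also the starting point of \cite{Ka1}. The lifting statement, Theorem \ref{t2.2}, is known in substance as a consequence of the theory of flabby lattices (compare \cite[Theorem 3.14]{Sa1} and \cite[Proposition 7.4]{CTS2}). Our proof of it takes from the proof of the Endo--Miyata theorem (\cite{EM}, \cite[Proposition 2]{CTS1}) the reduction to Sylow subgroups and the induction through $\Z[\zeta_q]$-modules. The simplification has two sources. That induction is applied directly to a homomorphism into $E^\times$, so no resolution or cohomology group appears. Also, the invariants of $S$ already form a local ring of an affine space over $k$, so no change of base field is needed.

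The lifting theorem is proved in Section 2 and the criterion in Section 3. Section 4 contains the proof of Theorem \ref{t1.2}. The other two theorems announced in the abstract of \cite{Ka2} are treated by the same lemmas in Theorem \ref{t3.2} and Section 5; neither is needed for Theorem \ref{t1.2}.

\begin{notations}
The field $k$ is infinite, and a $k$-field is a finitely generated extension field of $k$. We write $\zeta_n$ for a primitive $n$-th root of unity; the condition $\zeta_n\in k$ includes that $n\neq 0$ in $k$. A $\pi$-lattice, for a finite group $\pi$, is a $\Z[\pi]$-module which is free of finite rank over $\Z$. Groups act on $k$-algebras by $k$-automorphisms. A \emph{$\pi$-homomorphism} is an equivariant homomorphism of abelian groups, and a \emph{$\pi$-morphism} is an equivariant morphism of $k$-algebras.

Let $S$ be a local ring with residue field $E$. A \emph{lift} of a map into $E$ is a map into $S$ which reduces to it. We use the following observation repeatedly. If $A$ is a subring of $E$, a ring morphism $A\to S$ lifting the inclusion sends non-zero elements to units, and hence extends to the quotient field of $A$.
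\end{notations}

\section{Lifting multiplicative group actions}

We begin with two standard facts on invariants.

\begin{lemma} \label{l2.1}
Let $\pi$ be a finite group.

{\rm (i)} If $\pi$ acts on a local ring $S$ and the induced action on the residue field $E$ is faithful, then $S^\pi$ is a local ring with residue field $E^\pi$.

{\rm (ii)} If $\pi$ acts on a domain $P$ and preserves a prime ideal $\p$, then $(P_\p)^\pi$ is the localization of $P^\pi$ at $\p\cap P^\pi$.
\end{lemma}

\begin{proof}
(i) The trace $E\to E^\pi$ is onto, hence so is $S^\pi\to E^\pi$. An element of $S^\pi$ with non-zero residue has an inverse in $S$, which is again invariant.

(ii) Multiply the numerator and the denominator of an invariant fraction $a/b$ by $\prod_{\sigma\ne1}\sigma(b)$.
\end{proof}

Let $h:M\to U$ be a homomorphism between $\Z[\pi]$-modules which is equivariant for a subgroup $\pi'$, with $U$ written multiplicatively. Its \emph{norm} is the $\pi$-homomorphism
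\[
N_{\pi/\pi'}(h):\ m\longmapsto \prod_{\sigma\in\pi/\pi'}\sigma\bigl(h(\sigma^{-1}m)\bigr).
\]
When $\pi'=1$ we write $N(h)$.

\begin{theorem} \label{t2.2}
Let $\pi$ be a finite group whose Sylow subgroups are cyclic. Suppose that $\pi$ acts on a local ring $S$, and faithfully on its residue field $E$. Then, for any $\pi$-lattice $M$, every $\pi$-homomorphism $f:M\to E^\times$ lifts to a $\pi$-homomorphism $M\to S^\times$.
\end{theorem}

\begin{proof}
Since $M$ is free over $\Z$ and $S^\times\to E^\times$ is onto, every group homomorphism $h:M\to E^\times$ lifts to a group homomorphism $\tilde h:M\to S^\times$. This settles the case $\pi=1$. It also shows, for any $\pi$, that $N(h)$ has an equivariant lift, namely $N(\tilde h)$.

\medskip
Step 1. Choose Sylow subgroups $\pi_i$ and integers $n_i$ with $\sum_i n_i[\pi:\pi_i]=1$. If $f_i$ is a $\pi_i$-homomorphism lifting $f$, then $\prod_i N_{\pi/\pi_i}(f_i)^{n_i}$ is a $\pi$-homomorphism lifting $f$. So we may assume that $\pi=\langle\sigma\rangle$ has order $q=p^r>1$ with $p$ prime, and use induction on $r$. Put
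\[
\rho=\sigma^{q/p},\qquad \nu=1+\rho+\cdots+\rho^{p-1},\qquad M'=\{m\in M:\nu m=0\}.
\]
Since $\nu$ is the $q$-th cyclotomic polynomial in $\sigma$, the ring $D=\Z[\pi]/(\nu)$ is the Dedekind domain $\Z[\zeta_q]$. The $D$-module $M'$ is finitely generated and torsion-free, hence projective.

\medskip
Step 2. We claim that every $\pi$-homomorphism $f'$ from a finitely generated projective $D$-module to $E^\times$ has the form $N(h')$.

This property passes to finite direct sums and to direct summands, so it suffices to treat $f':D\to E^\times$. As $\nu$ kills $D$, the element $f'(1)$ has norm $1$ over $E^{\langle\rho\rangle}$. By Hilbert's Theorem 90, $f'(1)=\rho(b)/b$ for some $b\in E^\times$. Thus $f'$ is the composite of the $\pi$-homomorphisms
\[
D\xrightarrow{\ 1\,\mapsto\,\rho-1\ }\Z[\pi]\xrightarrow{\ 1\,\mapsto\, b\ }E^\times ,
\]
the first being well defined because $\nu(\rho-1)=0$. The second is $N(h_0)$, where $h_0(1)=b$ and $h_0(\sigma^j)=1$ for $0<j<q$. Hence $f'=N(h')$, where $h'$ is the first map followed by $h_0$.

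\medskip
Step 3. Write $f|_{M'}=N(h')$. Since $M/M'\simeq\nu M$ is free over $\Z$, we can extend $h'$ to a group homomorphism $h:M\to E^\times$. Then $f/N(h)$ factors through the lattice $M/M'$. The element $\rho$ acts trivially on this lattice, so $f/N(h)$ takes its values in $E^{\langle\rho\rangle}$. By Lemma \ref{l2.1}(i), the induction hypothesis applies to $\pi/\langle\rho\rangle$ acting on $S^{\langle\rho\rangle}$. Therefore $f/N(h)$ has an equivariant lift. Multiplying it by $N(\tilde h)$, we obtain an equivariant lift of $f$.
\end{proof}

Let $A=k[z_1^{\pm1},\ldots,z_m^{\pm1}]$ be a Laurent polynomial ring on which $\pi$ acts. Its units are the non-zero scalar multiples of the monomials, so $A^\times/k^\times$ is a $\pi$-lattice. To give a $\pi$-morphism $A\to S$ is the same as to give a $\pi$-homomorphism $A^\times\to S^\times$ which is the identity on $k^\times$.

\begin{coro} \label{c2.3}
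Let $\pi$, $S$, $E$ be as in Theorem \ref{t2.2}, with $S$ a $k$-algebra, and let $\pi$ act on a Laurent polynomial ring $A$ over $k$. If there is at least one $\pi$-morphism $\theta:A\to S$, then every $\pi$-morphism $\varepsilon:A\to E$ lifts to a $\pi$-morphism $A\to S$.
\end{coro}

\begin{proof}
Let $\bar\theta:A\to E$ be the reduction of $\theta$. By Theorem \ref{t2.2}, the quotient $\varepsilon/\bar\theta:A^\times/k^\times\to E^\times$ has an equivariant lift $g$. The product $\theta\cdot g:A^\times\to S^\times$ defines the required $\pi$-morphism.
\end{proof}

\section{A criterion of retract rationality}

\begin{lemma} \label{l3.1}
For a $k$-field $L$, the following conditions are equivalent.

{\rm (i)} $L$ is retract $k$-rational.

{\rm (ii)} For every local $k$-algebra $S$, every $k$-embedding of $L$ in the residue field of $S$ lifts to a $k$-algebra morphism $L\to S$.

{\rm (iii)} There is a local ring $R=k[X_1,\ldots,X_r]_\p$ with residue field $L$ such that the residue map $\psi:R\to L$ has a $k$-algebra section $\varphi:L\to R$.
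\end{lemma}

\begin{proof}
Write $k[X]$ for $k[X_1,\ldots,X_r]$.

${\rm (iii)}\Rightarrow{\rm (i)}$. The affine domain $A_0=\psi(k[X])$ has quotient field $L$. Choose $g\in k[X]\setminus\p$ with $\varphi(A_0)\subset k[X][1/g]$, and write $\varphi(\psi(g))=h/g^s$ with $h\in k[X]$. Then $\psi(h)=\psi(g)^{s+1}\neq0$. Put $A=A_0[1/\psi(g)]$. The maps $\varphi$ and $\psi$ restrict to $A\to k[X][1/(gh)]\to A$, and the composite is the identity.

${\rm (i)}\Rightarrow{\rm (ii)}$. Take $A\to k[X][1/f]\to A$ as in Definition \ref{d1.1}, and regard $L$ as a subfield of the residue field of $S$. Lift the images of the $X_i$ to $S$. The resulting morphism $k[X]\to S$ sends $f$ to a unit. So we get a lift $A\to k[X][1/f]\to S$ of the inclusion of $A$, and it extends to $L$.

${\rm (ii)}\Rightarrow{\rm (iii)}$. Write $L=k(a_1,\ldots,a_r)$, let $\p$ be the kernel of $X_i\mapsto a_i$, and apply (ii) to $k[X]_\p$.
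\end{proof}

Only the implication ${\rm (iii)}\Rightarrow{\rm (i)}$ is needed for Theorem \ref{t1.2}. Condition (ii) gives the transitivity theorem, which is proved in \cite{Ka2} and in \cite[Lemma 2.5]{Sc} by spreading out the two retractions.

\begin{theorem}[Kang {\cite[Theorem 4.2]{Ka2}}] \label{t3.2}
If $K$ is retract rational over $k$ and $L$ is retract rational over $K$, then $L$ is retract rational over $k$.
\end{theorem}

\begin{proof}
Let $L$ be $k$-embedded in the residue field of a local $k$-algebra $S$. By Lemma \ref{l3.1}(ii) for $K/k$, the field $K$ lifts to $S$, which makes $S$ a local $K$-algebra. By the same condition for $L/K$, the field $L$ lifts to $S$.
\end{proof}

\section{Application to linear actions}

Let $k$, $G$, $H$, $\tau$ be as in Theorem \ref{t1.2}. Put $e=\ord(\tau)$, $\pi=G/H$ and $n=|\pi|$, so that $n\mid e$. Fix $\zeta=\zeta_e\in k$ and put $\omega=\zeta^{e/n}$, a primitive $n$-th root of unity. Let $\pi$ act on $k[Y^{\pm1}]$ by $\tau(Y)=\omega Y$.

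\begin{lemma} \label{l4.1}
Every finite-dimensional representation $W$ of $G$ over $k$ has a basis $x_1,\ldots,x_m$ with the following properties.

{\rm (i)} The action of $G$ extends to $B=k[x_1^{\pm1},\ldots,x_m^{\pm1}]$, and $B^H$ is a Laurent polynomial ring over $k$.

{\rm (ii)} There is a $\pi$-morphism $B^H\to k[Y^{\pm1}]$.
\end{lemma}

\begin{proof}
The space $W$ is the direct sum of the eigenspaces $W_\chi$ of the characters $\chi:H\to k^\times$, and $\tau$ permutes the non-zero ones. Choose one $W_\chi$ in each orbit. If the orbit has length $d$, then $d\mid e$, and $\tau^d$ acts on $W_\chi$ with order dividing $e/d$. So $W_\chi$ has a basis of vectors $x$ satisfying $\tau^d(x)=\zeta^{da}x$, where the integer $a$ depends on $x$. All the vectors $\tau^j(x)$, $0\le j<d$, obtained in this way form a basis $x_1,\ldots,x_m$ of $W$.

(i) The group $G$ permutes the lines $kx_i$, so it acts on $B$. Every monomial is an eigenvector of $H$. Hence $B^H$ is spanned by the $H$-invariant monomials, and these form a free abelian group of finite rank.

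(ii) Let $\tau$ act on $k[t^{\pm1}]$ by $\tau(t)=\zeta t$, and define $\theta:B\to k[t^{\pm1}]$ by
\[
\theta(\tau^j(x))=\tau^j(t^a)\qquad(0\le j<d).
\]
Since $\tau^d$ multiplies both $x$ and $t^a$ by $\zeta^{da}$, the map $\theta$ commutes with $\tau$. As $\tau^n\in H$, it sends $B^H$ into $k[t^{\pm1}]^{\langle\tau^n\rangle}=k[t^{\pm e/n}]$. Take $Y=t^{e/n}$.
\end{proof}

\begin{lemma} \label{l4.2}
Let $\pi$ act faithfully on a $k$-field $E$. There is a local $k$-algebra $S\supset k[Y^{\pm1}]$ with residue field $E$, and an action of $\pi$ on $S$ inducing the given actions on $k[Y^{\pm1}]$ and $E$, such that $S^\pi$ is the localization of a polynomial ring over $k$ at a prime ideal and has residue field $E^\pi$.
\end{lemma}

\begin{proof}
By Hilbert's Theorem 90 there is $y\in E^\times$ with $\tau(y)=\omega y$. It has $n$ conjugates, so $E=E^\pi(y)$. Write $E^\pi=k(a_1,\ldots,a_r)$. Let $\pi$ fix the variables $X_i$, and let $\p$ be the kernel of the $\pi$-morphism
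\[
P=k[X_1,\ldots,X_r,Y]\longrightarrow E,\qquad X_i\mapsto a_i,\quad Y\mapsto y.
\]
Then $S=P_\p$ has residue field $E$ and contains $Y^{-1}$. Since $P^\pi=k[X_1,\ldots,X_r,Y^n]$ is a polynomial ring, the assertions on $S^\pi$ follow from Lemma \ref{l2.1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
The hypotheses pass to the image of $G$ in $GL(V)$, so we may assume that $V$ is faithful. Then $\pi$ acts faithfully on $E=k(V)^H$. Apply Lemma \ref{l4.1} to the space of linear forms on $V$, and Lemma \ref{l4.2} to $E$. We obtain a Laurent polynomial ring $B^H$ with quotient field $E$, a local ring $S$ with residue field $E$, and a $\pi$-morphism $B^H\to k[Y^{\pm1}]\subset S$.

By Corollary \ref{c2.3}, the inclusion $B^H\subset E$ lifts to a $\pi$-morphism $B^H\to S$, which extends to a $\pi$-morphism $E\to S$. Its restriction $E^\pi\to S^\pi$ is a section of the residue map. By Lemma \ref{l3.1}, the field $E^\pi=k(V)^G$ is retract $k$-rational.
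\end{proof}

\section{Monomial actions over $\C$}

A monomial action of $G$ on $F=\C(z_1,\ldots,z_m)$ is an action which preserves $A=\C[z_1^{\pm1},\ldots,z_m^{\pm1}]$. Such actions correspond to extensions $\alpha:0\to\C^\times\to M_\alpha\to M\to0$ with $M$ a $G$-lattice, by $M_\alpha=A^\times$. The fixed field is denoted by $\C_\alpha(M)^G$.

\begin{theorem}[Kang {\cite[Theorem 6.6]{Ka2}}] \label{t5.1}
For a finite group $G$, the following conditions are equivalent.

{\rm (i)} Every Sylow subgroup of $G$ is cyclic.

{\rm (ii)} $\C_\alpha(M)^G$ is retract $\C$-rational for all $M$ and $\alpha$.

{\rm (iii)} The unramified Brauer group of $\C_\alpha(M)^G$ is zero for all $M$ and $\alpha$.
\end{theorem}

Two of the implications are older than \cite{Ka2}, and we quote them as that paper does. A retract $\C$-rational field has trivial unramified Brauer group \cite[Section 2]{Sa2}, which gives ${\rm (ii)}\Rightarrow{\rm (iii)}$. The equivalence of (i) and (iii) is Barge's theorem \cite[Theorem IV-1]{Ba}. We reprove the implication due to Kang.

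\begin{proof}[Proof of ${\rm (i)}\Rightarrow{\rm (ii)}$]
Condition (i) passes to quotients, so we may assume that $G$ acts faithfully on $F$. A group satisfying (i) has a cyclic normal subgroup $H$ with $\pi=G/H$ cyclic \cite[Theorem 11, p.~175]{Za}, so Section 4 applies. Let $W\subset F$ be the $\C$-span of the $G$-orbits of $z_1,\ldots,z_m$, and let $B$ be the ring attached to $W$ by Lemma \ref{l4.1}. The inclusion $W\subset F$ induces a $G$-morphism $\varepsilon:B\to F$. The localization $T$ of $B$ at $\Ker(\varepsilon)$ has residue field $F$.

\medskip
Step 1. For each $\sigma\in G$ we construct a $\langle\sigma\rangle$-morphism $A\to T$.

Let $q=\ord(\sigma)$, and let $\ee:\C\to\C^\times$ be the exponential map, normalized to have kernel $\Z$ and applied to vectors coordinatewise. By Hilbert's Theorem 90 there is $y\in F^\times$ with $\sigma(y)=\ee(1/q)y$. If $v\in T$ lifts $y$, then $u=\sum_{j=0}^{q-1}\ee(-j/q)\sigma^j(v)$ lifts $qy$. So $u$ is a unit, and $\sigma(u)=\ee(1/q)u$.

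Write $\sigma(z_i)=\ee(b_i)\prod_j z_j^{c_{ij}}$, and consider the affine map $s(w)=Cw+b$ of $\C^m$, where $C=(c_{ij})$. For $a\in A$ we have $\sigma(a)(\ee(w))=a(\ee(s(w)))$. As $\sigma^q=1$, the continuous function $s^q(w)-w$ takes values in $\Z^m$, and hence is a constant $\lambda\in\Z^m$. Since $s$ commutes with $s^q$, we get $C\lambda=\lambda$. It follows that the $q$-th iterate of $w\mapsto s(w)-\lambda/q$ is the identity. This affine map therefore fixes the barycenter $w$ of any of its orbits, that is, $Cw+b=w+\lambda/q$. Define $\theta:A\to T$ by $\theta(z_i)=\ee(w_i)u^{\lambda_i}$. Then
\[
\theta(\sigma(z_i))=\ee\bigl(b_i+(Cw)_i\bigr)\,u^{(C\lambda)_i}=\ee(w_i+\lambda_i/q)\,u^{\lambda_i}=\sigma(\theta(z_i)).
\]

Step 2. Choose Sylow subgroups $G_i$ and integers $n_i$ with $\sum_i n_i[G:G_i]=1$. Step 1 gives $G_i$-morphisms $\theta_i:A\to T$. The $G$-homomorphism $\prod_i N_{G/G_i}(\theta_i)^{n_i}:A^\times\to T^\times$ is the identity on $\C^\times$, so it defines a $G$-morphism $A\to T$. By Corollary \ref{c2.3}, the inclusion $A\subset F$ lifts to a $G$-morphism $A\to T$. Extending it to $F$ and taking invariants, we obtain a section $F^G\to T^G$ of the residue map.

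\medskip
Step 3. Let $S$ be the ring attached to $E=F^H$ by Lemma \ref{l4.2}. By Lemma \ref{l4.1}(ii) and Corollary \ref{c2.3}, the map $\varepsilon:B^H\to E$ lifts to a $\pi$-morphism $B^H\to S$. The restriction $B^G\to S^\pi$ sends the elements outside $\Ker(\varepsilon)$ to units, so it extends to $T^G$ by Lemma \ref{l2.1}(ii). The composite $F^G\to T^G\to S^\pi$ is a section of the residue map of $S^\pi$. By Lemma \ref{l3.1}, $F^G$ is retract $\C$-rational.
\end{proof}

\end{document}
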